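\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coroll}[theorem]{Corollary}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Amp}{\mathcal A}
\newcommand{\sj}{\{6j\}}
\newcommand{\sixj}{\left\{\begin{matrix}a&b&c\\ d&e&f\end{matrix}\right\}}

\begin{document}

\title{Uniform asymptotics of classical $6j$--symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ponzano and Regge proposed three approximations to the classical $6j$--symbol: a cosine when the associated tetrahedron is Euclidean, an Airy function when it is nearly flat, and a decaying exponential when it is Minkowskian. Roberts proved the first for a fixed labelling multiplied by a large integer. We prove all three as a single estimate, valid for every admissible labelling, with an absolute constant in the error term. In particular the cosine formula holds with error $O(F_1F_2F_3F_4/V^3)$ relative to its amplitude, where $V$ is the volume and the $F_i$ are the face areas, and this order is optimal. We also obtain a universal upper bound for $6j$--symbols, and show that they can vanish only when the tetrahedron is Euclidean.
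\end{abstract}

\maketitle

\section{Introduction}

Label the edges of a tetrahedron by natural numbers $a,\dots,f$, so that each of the triples $(a,b,c)$, $(c,d,e)$, $(e,f,a)$, $(f,d,b)$ around its faces has even sum and satisfies the triangle inequalities. Such an \emph{admissible} labelling has a $6j$--symbol
\[ \sj=\sixj, \]
the recoupling coefficient for the irreducible representations of $SU(2)$ of dimensions $a+1,\dots,f+1$. It also has a geometry. Following Ponzano and Regge \cite{PR}, let $\tau$ be the metric tetrahedron whose edge labelled $a$ has length $\ell_a=(a+1)/2$, and so on. Its faces are non-degenerate Euclidean triangles, of areas $F_1,\dots,F_4$. Its squared volume $V^2$ is a polynomial in the lengths, and $\tau$ is \emph{Euclidean}, \emph{flat} or \emph{Minkowskian} according as $V^2$ is positive, zero or negative. Write $\theta_a$ for the exterior dihedral angles. In all three cases $\cos\theta_a$ is given by the usual formula in the lengths.

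Roberts \cite{Rob} proved that if a fixed Euclidean labelling is multiplied by $k\to\infty$, then $\sj$ is asymptotic to
\[ (12\pi V)^{-1/2}\cos(S+\pi/4),\qquad S=\sum\ell_a\theta_a, \]
the sum being over the six edges. He also proved exponential decay along Minkowskian rays. Ponzano and Regge had claimed more: they offered approximations for large labels of any proportions, including the transition between the two behaviours. Our aim is to prove their formulae in that generality, and to find the parameter which governs their accuracy.

Let $\alpha_1\le\dots\le\alpha_4$ be the perimeters of the faces of $\tau$, and $\beta_1\le\beta_2\le\beta_3$ those of its three skew quadrilaterals. Put $n=\beta_1-\alpha_4\ge\frac12$. We assign to $\tau$ a \emph{type} and a number $\xi\ge0$, which measures how far it is from being flat.
\begin{itemize}
\item If $\tau$ is Euclidean then $\pi\alpha_4<S<\pi\beta_1$ (lemma \ref{l:thimble}). Let $\xi=\min(S-\pi\alpha_4,\pi\beta_1-S)$. The type is \emph{triangular} if $\xi=S-\pi\alpha_4$, and \emph{quadrilateral} otherwise.
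\item If $\tau$ is not Euclidean, write $\cos\theta_a=\pm\cosh\lambda_a$ with $\lambda_a\ge0$, and let $\xi=|\sum\pm\ell_a\lambda_a|$, with the same signs. The edges with $\cos\theta_a<0$ form either the face of perimeter $\alpha_4$ or the quadrilateral of perimeter $\beta_1$ (lemma \ref{l:crit}), and the type is named accordingly.
\end{itemize}
For the triangular type put $\nu=\alpha_4-\alpha_3$ and $\sigma=(-1)^{\alpha_4-3/2}$. For the quadrilateral type put $\nu=\beta_2-\beta_1$ and $\sigma=(-1)^{\beta_1}$. Finally let
\[ m=\min(n,\nu),\qquad Z=\sgn(V^2)\left(\frac{3\xi}{2}\right)^{2/3},\qquad \Amp=\left(\frac{Z}{144V^2}\right)^{1/4}, \]
with $\Amp=2^{-4/3}(F_1F_2F_3F_4)^{-1/6}$ when $\tau$ is flat.

\begin{theorem}[Uniform asymptotic formula]\label{t:main}
For every admissible labelling,
\begin{equation}\label{e:main}
\sixj=\sigma K\Amp\left\{\Ai(-Z)+O\!\left(\frac{E}{1+m+\xi}\right)\right\},
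\end{equation}
with an absolute implied constant. If $\tau$ is Euclidean or flat, then $K=1$ and $E=(1+\xi)^{-1/6}$. If $\tau$ is Minkowskian, then $E=(1+\xi)^{-1/6}e^{-\xi}$, and $K=1+O(1/m)$ is the explicit product of Stirling ratios \eqref{e:K}, which lies between two positive constants.
\end{theorem}

The quantity $E$ is the size of the envelope of $\Ai(-Z)$. Nothing is assumed about the labels: some may stay bounded, and faces may degenerate at any rate. Put
\[ \Lambda=\frac{|V|^3}{F_1F_2F_3F_4}. \]

\begin{coroll}\label{c:main}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item If $\tau$ is Euclidean, then $\Lambda/C\le\xi\le C\Lambda$, and
\[ \left|\sqrt{12\pi V}\,\sj-\cos(S+\pi/4)\right|\le C/\Lambda. \]
\item If $\tau$ is not Euclidean, then $\sj$ is non-zero and has sign $\sigma$. If it is Minkowskian, then
\[ \left|\sqrt{48\pi|V|}\,e^{\xi}\sigma\sj-K\right|\le C/\xi. \]
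\item In all cases $|\sj|\le C\min\{|V|^{-1/2},(F_1F_2F_3F_4)^{-1/6}\}$.
\end{enumerate}
\end{coroll}

The orders of the errors in \eqref{e:main} and in (1) cannot be improved. In particular, the cosine formula can fail even though all six labels tend to infinity (subsection \ref{s:sharp}).

The main terms are not new. The cosine, the exponential and a local Airy approximation are all in \cite{PR}, and Schulten and Gordon \cite{SG} derived uniform Airy approximations by a WKB analysis of the recursion relation. Littlejohn and Yu \cite{LY} gave another uniform approximation, supported by numerical tests. After Roberts's work the cosine formula was rederived in several ways \cite{FL,Gu,Ch,CM}. Taylor and Woodward \cite{TW} treated flat rays and several more degenerate ones, and Garoufalidis and van der Veen \cite{GV} proved that a complete asymptotic expansion exists along every ray. Particular scaling regimes of the Racah polynomials are surveyed in \cite{Wo}. To our knowledge, every earlier rigorous asymptotic formula restricts the shape of $\tau$ or prescribes how it degenerates, and none has an error bound valid for all labels.

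Our starting point is the saddle point calculation for Racah's sum made by Gurau \cite{Gu}, which we recall and extend in section 2. Section 3 shows that the steepest descent contours can be controlled by a single length scale, however the parameters cluster. Theorem \ref{t:main} is proved in section 4. For Minkowskian tetrahedra the saddle can come arbitrarily close to the poles of the integrand, so there we use a differential equation and the reality of the zeros of a hypergeometric polynomial instead. Section 5 contains examples and questions.

We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$ for an absolute constant $C$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. In estimates, $c$ and $c'$ are small positive absolute constants.

\section{Racah's sum and its geometry}

\subsection{A contour integral}

The $\alpha_i$ lie in $\Z+\frac12$, the $\beta_j$ lie in $\Z$, and $\sum\alpha_i=\sum\beta_j$. The twelve numbers $\beta_j-\alpha_i$ are the quantities $\ell_a+\ell_b-\ell_c$ formed from the faces. They are all at least $n$, and so are the $\alpha_i$. In this notation Racah's formula \cite[section 9.2]{VMK} is
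\begin{gather*}
\sj=\Delta\sum_{k\in\Z}(-1)^kR(k+\tfrac74),\\
R(z)=\frac{\Gamma(z+\frac14)}{\prod_i\Gamma(z-\alpha_i+\frac34)\prod_j\Gamma(\beta_j-z+\frac34)},\qquad
\Delta^2=\frac{\prod_{i,j}\Gamma(\beta_j-\alpha_i+\frac12)}{\prod_i\Gamma(\alpha_i+\frac12)},\quad\Delta>0.
\end{gather*}
The quotient $\Gamma(z+\frac14)/\Gamma(z-\alpha_1+\frac34)$ is a polynomial, with real zeros less than $\alpha_1$. Hence $R$ is entire, and
\[ G(z)=\frac{\pi\Delta R(z)}{\sin\pi(z-\frac74)} \]
has poles only at $\alpha_4+\frac14,\alpha_4+\frac54,\dots,\beta_1-\frac14$. Let $\HH$ be the upper half-plane. If $\mathcal C$ is a path in $\overline\HH$ from a real point $\le\alpha_4$ to a real point $\ge\beta_1$, avoiding the poles, then
\begin{equation}\label{e:contour}
\sj=\frac1{2\pi i}\oint G\,dz=\Re\,\frac i\pi\int_{\mathcal C}G\,dz,
\end{equation}
where the anticlockwise loop consists of $\mathcal C$ and its conjugate.

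Using principal branches on $\HH$, define
\begin{align*}
\phi(z)&=c_0+i\pi z+z\log z-\sum(z-\alpha_i)\log(z-\alpha_i)-\sum(\beta_j-z)\log(\beta_j-z),\\
g(z)&=z^{-1/4}\prod(z-\alpha_i)^{-1/4}\prod(\beta_j-z)^{-1/4},
\end{align*}
where $2c_0=\sum_{i,j}(\beta_j-\alpha_i)\log(\beta_j-\alpha_i)-\sum\alpha_i\log\alpha_i$. The function $\phi$ is continuous on $\overline\HH$. Stirling's formula (with the reflection formula, for arguments of negative real part) gives
\begin{equation}\label{e:stirling}
G=e^{-i\pi/4}\,g\,e^{\phi}\exp O\!\left(\frac1{\Im z}+\frac1n\right)\qquad(\Im z\ge1).
\end{equation}
Nearer the axis we have
\begin{equation}\label{e:vertical}
|G(x+iy)|\lesssim|G(x+i)|\qquad(0\le y\le1,\ x\notin(\alpha_4,\beta_1)).
\end{equation}
Indeed, for $x\le\alpha_4$ the reflection formula writes $G$ as $\Gamma(\alpha_4-z+\frac14)$ times a product of reciprocal gamma functions and a polynomial with real zeros. The modulus of that product increases with $y$, and the modulus of the first factor changes by a bounded ratio. For $x\ge\beta_1$ use $\Gamma(z-\beta_1+\frac14)$ in the same way.

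We can now define $K$. Let $\gamma(x)=\Gamma(x+\frac12)/(\sqrt{2\pi}\,x^xe^{-x})$ for positive $x\in\Z+\frac12$, and $\gamma(x)=x!/(\sqrt{2\pi x}\,x^xe^{-x})$ for positive integers $x$. Thus $\gamma(x)=\exp O(1/x)$. For Minkowskian $\tau$ put
\begin{equation}\label{e:K}
K=\left(\frac{\prod_{i,j}\gamma(\beta_j-\alpha_i)}{\prod_i\gamma(\alpha_i)}\right)^{1/2}\times
\begin{cases}
\dfrac{\gamma(\alpha_4)}{\prod_{i<4}\gamma(\alpha_4-\alpha_i)\prod_j\gamma(\beta_j-\alpha_4)}&\text{(triangular)},\\[3ex]
\dfrac{\gamma(\beta_1)}{\prod_i\gamma(\beta_1-\alpha_i)\prod_{j>1}\gamma(\beta_j-\beta_1)}&\text{(quadrilateral)}.
\end{cases}
\end{equation}
Every argument here is at least $m$, and $m\ge\frac12$ by lemma \ref{l:crit} below.

\subsection{The saddle points}

Put
\[ P(z)=\prod(z-\alpha_i),\qquad Q(z)=z\prod(z-\beta_j),\qquad T=P-Q,\qquad h=\phi'. \]
Then $e^h=Q/P$ and $|g|=|PQ|^{-1/4}$. Because $\sum\alpha_i=\sum\beta_j$, the polynomial $T$ is only quadratic:
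\[ T(z)=A(z-z_1)(z-z_2),\qquad A=2(\ell_a\ell_d+\ell_b\ell_e+\ell_c\ell_f). \]
Let $\Sigma$ be the set of zeros of $PQ$, which has at most eight points. For an edge $a$, lying on faces of perimeters $\alpha,\alpha'$ and on quadrilaterals of perimeters $\beta,\beta'$, put
\[ \rho_a(z)=\frac{(z-\alpha)(z-\alpha')}{(\beta-z)(\beta'-z)}. \]
For Euclidean $\tau$ the next lemma is in \cite{Gu}. We give a short proof which covers all cases.

\begin{lemma}\label{l:angles}
The discriminant of $T$ is $-(24V)^2$. The numbers $\rho_a(z_1),\rho_a(z_2)$ are $e^{\pm i\theta_a}$ times a common positive factor, and $\rho_a(z_1)-\rho_a(z_2)$ is a positive multiple of $z_1-z_2$.
\end{lemma}

\begin{proof}
In this proof $a,\dots,f$ denote the lengths. By continuity we may take them to be generic real numbers. Let $\alpha''=c+d+e$, $\alpha'''=b+d+f$ and $\beta''=b+c+e+f$ be the remaining perimeters. At a root $z$ of $T$, the number $\rho=\rho_a(z)$ satisfies
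\[ (z-\alpha)(z-\alpha')=\rho(z-\beta)(z-\beta'),\qquad z(z-\beta'')=\rho(z-\alpha'')(z-\alpha'''). \]
Subtracting gives
\begin{equation}\label{e:mobius}
2az=\beta\beta'-\alpha''\alpha'''+\frac{\mu}{1-\rho},\qquad \mu=2(be+cf-ad).
\end{equation}
Substitute this in the second equation and multiply by $4a^2(1-\rho)$. The result is $L\rho^2-2B\rho+L'=0$, where
\[ L=(a^2-(b-c)^2)(a^2-(e-f)^2),\quad L'=((b+c)^2-a^2)((e+f)^2-a^2),\quad L-2B+L'=\mu A. \]
If $F,F'$ are the areas of the faces at $a$, then $LL'=(16FF')^2$ by Heron's formula, and
\[ B=(a^2+b^2-c^2)(a^2+f^2-e^2)-2a^2(b^2+f^2-d^2)=16FF'\cos\theta_a. \]
So the two roots are $\rho_{1,2}=16FF'e^{\pm i\theta_a}/L$. Since $(1-\rho_1)(1-\rho_2)=\mu A/L$, equation \eqref{e:mobius} gives $2aA(z_1-z_2)=L(\rho_1-\rho_2)$. The identity $2FF'\sin\theta_a=3aV$ now yields the discriminant.
\end{proof}

On the real axis $\Im h=\pi H$, where $H$ is an integer-valued step function. It equals $1$ on $J_+=(\alpha_4,\beta_1)$. It vanishes on $(\alpha_3,\alpha_4)$ and $(\beta_1,\beta_2)$, which we call the triangular and quadrilateral \emph{gaps} (either may be empty). It lies between $-3$ and $-1$ on $J_-=\R\setminus[\alpha_3,\beta_2]$. At infinity $h=-2\pi i+O(|z|^{-2})$. Consequently $|\Im h|\le3\pi$ on $\HH$, and
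\begin{equation}\label{e:imphi}
\Im\phi(x)=\pi x\text{ on }[\alpha_4,\beta_1],\qquad \Im\phi\text{ is non-increasing on }(-\infty,\alpha_4]\text{ and on }[\beta_1,\infty).
\end{equation}

\begin{lemma}\label{l:crit}
If $\tau$ is Euclidean, the root $z_0$ of $T$ in $\HH$ satisfies $h(z_0)=0$ and $\phi(z_0)=iS$. Otherwise both roots lie in one gap, and the edges with $\cos\theta_a<0$ form the corresponding face or quadrilateral. In this case $\Re\phi=-\xi$ at the root nearer to $J_+$, and $\Re\phi=\xi$ at the other. In all cases
\begin{equation}\label{e:balance}
\int_{J_+}\frac{dx}{T(x)}=\int_{J_-}\frac{|H(x)|\,dx}{T(x)},
\end{equation}
and
\begin{equation}\label{e:res}
A^4|P(z_1)P(z_2)|=(256F_1F_2F_3F_4)^2.
\end{equation}
\end{lemma}

\begin{proof}
The real part of $h$ tends to $+\infty$ at each $\alpha_i$, and to $-\infty$ at $0$ and each $\beta_j$. Suppose $h$ has no zero in the gaps. Then it is positive on the triangular gap and negative on the other. The signs of $H$ show that $h$ winds once around $0$ along the boundary of $\HH$, so it has a zero in $\HH$, and $\tau$ is Euclidean. If instead $h$ vanishes in a gap, it does so twice (with multiplicity), and $\tau$ is not Euclidean. In that case the signs of the $\cos\theta_a$ are those of the $\rho_a$ on the gap, which are as stated.

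At a zero $z$ of $h$ we have
\[ \phi(z)=c_0+\sum\alpha_i\log(z-\alpha_i)-\sum\beta_j\log(\beta_j-z)=c_0+\sum\ell_a\log\rho_a(z), \]
where $\log\rho_a$ is formed from four principal logarithms. Now $A|z_1-x||z_2-x|=|T(x)|$, while $T(\alpha_i)=-Q(\alpha_i)$ and $T(\beta_j)=P(\beta_j)$. This gives $\Re\phi(z_1)+\Re\phi(z_2)=0$. With Heron's formula it also gives \eqref{e:res}.

In the Euclidean case, lemma \ref{l:angles} shows that $\Im\log\rho_a(z_0)\equiv\theta_a$ modulo $2\pi$. The space of Euclidean tetrahedra is connected. For the unit regular one $\Re z_0=11/3\in(3,4)$, so $\Im\log\rho_a(z_0)$ is a sum of four acute angles. Hence the congruence is always an equality. In the other case, with $z_1\le z_2$, lemma \ref{l:angles} gives $\log|\rho_a(z_2)/\rho_a(z_1)|=\pm2\lambda_a$, with the sign of $\cos\theta_a$. So the two values of $\Re\phi$ are $\pm\xi$, and the sign of $h$ between the roots decides which is which.

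Finally, $h(z)=-2\pi i+\int_\R(H(x)+2)(x-z)^{-1}dx$ on $\HH$. In the Euclidean case \eqref{e:balance} is the equation $\Im h(z_0)=0$. Otherwise it is the vanishing of the divided difference of $h$ at $z_1,z_2$.
\end{proof}

\section{Steepest descent}

\subsection{Descent paths}

A \emph{descent path} is a maximal solution in $\HH$ of $\phi(z(t))=\phi(z(0))-t$, $t\ge0$. We use only paths which do not run into a critical point. Since $\phi=-2\pi iz+O(1)$ at infinity, both $z(t)$ and $t$ are bounded. The limit set of the path is a connected subset of $\R$ on which $\phi$ is constant, so it is a single endpoint. This endpoint is not in $J_+$, because $d(\Im z)/dt=\Im h/|h|^2$ is positive near $J_+$.

\begin{lemma}\label{l:thimble}
Let $\tau$ be Euclidean. The two descent paths leaving $z_0$ form an arc from a point $\le\alpha_4$ to a point $\ge\beta_1$. In the region under this arc $\pi\alpha_4\le\Im\phi\le\pi\beta_1$, and moreover $\pi\alpha_4<S<\pi\beta_1$. The arc, so oriented, has tangent $\mathbf t=(-h'(z_0))^{-1/2}$ at $z_0$, with the principal root, and $g(z_0)\mathbf t=(24V)^{-1/2}$.
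\end{lemma}

\begin{proof}
On the vertical line through $z_0$, the function $\Im(Q\bar P)=-\Im(T\bar P)$ is an odd polynomial in $y=\Im z$ of degree at most $5$. So $\sin\Im h$ has at most two zeros with $y>0$, counted with multiplicity. One is $z_0$. Another lies above $z_0$, at a point where $\Im h=-\pi$, because $\Im h\to-2\pi$. Hence $\Im h$ is positive below $z_0$ and negative above it, and $\Re h'(z_0)<0$. Thus $\Re\phi\ge0$ on the whole line, and the line separates the two descent paths. The path starting in the direction $\mathbf t$ lies on the right.

Suppose both endpoints lay in $(-\infty,\alpha_4]$, or both in $[\beta_1,\infty)$. By \eqref{e:imphi}, $\Im\phi$ would be constant on the boundary of the region under the arc, which is impossible. So the endpoints are as stated. Then \eqref{e:imphi} and the maximum principle give the bounds on $\Im\phi$. The bounds on $S$ are strict because $\Im\phi$ takes values on both sides of $S$ in the region, near $z_0$.

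Let $\vartheta=\sum\arg(z_0-\alpha_i)$. From $\Im h(z_0)=0$ we get $\vartheta-\pi=\arg z_0+\sum\arg(\beta_j-z_0)$. Hence $0<\vartheta<2\pi$ and $\arg g(z_0)=\pi/4-\vartheta/2$. Also $-h'(z_0)=T'(z_0)/P(z_0)=24iV/P(z_0)$ has positive real part. So $\vartheta<\pi$, and $\arg\mathbf t=\vartheta/2-\pi/4$. Since $|g(z_0)|=|P(z_0)|^{-1/2}$, the last claim follows.
\end{proof}

\subsection{A length scale}

Put
\begin{gather*}
x_0=\tfrac12(z_1+z_2),\qquad D=|z_1-z_2|=24|V|/A,\qquad r=\max\{D,\dist(x_0,\Sigma)\},\\
W=\max\{|P(x_0+ir)|,|Q(x_0+ir)|\},\qquad \varepsilon=Ar^2/W,\qquad M=\varepsilon r.
\end{gather*}
The number $M$ will be the large parameter. Since $|T(x_0+ir)|\asymp Ar^2$, we have $\varepsilon\lesssim1$. If $\tau$ is not Euclidean, set $z_0=x_0$.

Call $z$ \emph{regular} if $|z-x_0|\lesssim r$ and $\dist(z,\Sigma)\gtrsim r$. The point $z_0$ is always regular. Comparing linear factors, we have for all $z$
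\begin{equation}\label{e:PQ}
|P(z)|,\ |Q(z)|\lesssim W(1+|z-x_0|/r)^4,
\end{equation}
and at regular points $|P|$ and $|Q|$ are comparable to their values at $x_0+ir$. From $PQh'=TP'-T'P=TQ'-T'Q$ it follows that
\begin{equation}\label{e:hprime}
|h'|\lesssim\varepsilon/r\quad\text{at regular points.}
\end{equation}

\begin{lemma}\label{l:small}
There is an absolute $\varepsilon_0>0$ such that the following holds if $\varepsilon\le\varepsilon_0$. There is a path of regular points from the triangular gap to the quadrilateral gap, made of two vertical segments and a horizontal one at height $r$, on which $h=O(\varepsilon)$ and $\phi-\phi(z_0)=O(M)$. Moreover $n\lesssim M$ and $r\ge1$.
\end{lemma}

\begin{proof}
Choose real points $x_\pm$ with $r\le\pm(x_\pm-x_0)\le20r$ and $\dist(x_\pm,\Sigma)\ge r$, and join them by such a path. We have $h(z_0)=O(\varepsilon)$. This is clear if $\tau$ is Euclidean, and otherwise $h(z_0)$ is real and $|P-Q|\lesssim\varepsilon\max(|P|,|Q|)$ at $z_0$. Integrating \eqref{e:hprime} gives the bounds on $h$ and $\phi$. For small $\varepsilon_0$ they force $H(x_\pm)=0$, so $x_\pm$ lie in gaps. These gaps are different, because a point of $\Sigma$ lies within $r$ of $x_0$. Therefore $\pi n=\Im(\phi(x_+)-\phi(x_-))\lesssim M$, and $r=M/\varepsilon\gtrsim1/\varepsilon_0$.
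\end{proof}

\begin{lemma}\label{l:mM}
We always have $m\lesssim M$. If $\tau$ is Euclidean then also $\xi\lesssim M$.
\end{lemma}

\begin{proof}
Since $m\le n$, and $\xi\le\pi n/2$ in the Euclidean case, we are done if $n\lesssim M$. So we may assume that $\varepsilon>\varepsilon_0$, whence $M\asymp r$, and that $n>r$.

Some point of $\Sigma$ is within $r$ of $x_0$. So one of $J_\pm$ contains an interval of length $r$ within $2r$ of $x_0$, and the common value in \eqref{e:balance} is $\gtrsim1/(Ar)$. But $T(x)\gtrsim A(x-x_0)^2$ for $|x-x_0|\ge r$. Hence both $J_+$ and $J_-$ come within $O(r)$ of $x_0$. It follows that both ends of some gap are within $O(r)$ of $x_0$.

If $\tau$ is Euclidean, then $h(z)=h(z)-h(z_0)$ is a signed sum of eight terms $\log((z-x)/(z_0-x))$ with $x\in\Sigma$. Integrating from $z_0$ gives $\phi-iS=O(r)$ at the ends of that gap, so $\xi\lesssim r$.

If the gap has the type of $\tau$, then $\nu\lesssim r$. If it does not, then $n\lesssim r$. Indeed, in the Euclidean case $|\Im\phi-S|\ge\pi n/2$ at its ends, and in the other cases its distance from $x_0$ is at least $n$.
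\end{proof}

\subsection{Normal forms}

Call $\tau$ \emph{nearly flat} if $D\le\eta r$, where $\eta>0$ is a small absolute constant. It will be fixed in subsection \ref{s:airy}, and the constants in the next lemma do not depend on it. The lemma is a uniform version of the cubic transformation of Chester, Friedman and Ursell \cite{CFU}.

\begin{lemma}\label{l:cubic}
Let $\tau$ be nearly flat. Then $x_0$ lies in the gap of the same type as $\tau$, and
\[ M\asymp m,\qquad \xi\asymp M(D/r)^3. \]
The function $\tilde\phi=\phi-i\Im\phi(x_0)$ extends analytically to $|z-x_0|<r$. There is a conformal map $z(v)$ of a disc $|v|<cM^{1/3}$ into $|z-x_0|<r/2$ such that
\[ \tilde\phi(z(v))=\tfrac13v^3+Zv,\qquad |z'(v)|\asymp rM^{-1/3}, \]
and $v=\pm\sqrt{-Z}$ correspond to $z_1,z_2$. On the real axis this map is real, increasing for the triangular type and decreasing for the quadrilateral type.
\end{lemma}

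\begin{proof}
Here $r=\dist(x_0,\Sigma)$. If $\tau$ is Euclidean, \eqref{e:hprime} gives $h(x_0)=O(\eta)$, so $H(x_0)=0$. Thus in every case $x_0$ is in a gap, and $\tilde\phi$ extends by reflection. Since $P(z_1)=Q(z_1)$, we have $|P|\asymp|Q|\asymp W$ on $|z-x_0|\le r/2$.

For $x,x'\in\Sigma$ we have $|x-x'|\le2|x-x_0||x'-x_0|/r$. Apply this to three factors of $P(\beta_1)=T(\beta_1)$, the fourth being $n$:
\[ A|\beta_1-x_0|^2\lesssim\frac{nW|\beta_1-x_0|^3}{r^3|\alpha_4-x_0|},\qquad\text{that is,}\qquad M\lesssim n\frac{|\beta_1-x_0|}{|\alpha_4-x_0|}. \]
The same argument for $Q(\alpha_4)$ gives the bound with the fraction inverted. So $M\lesssim n$.

Let $\tilde g=(PQ)^{-1/4}$, positive on the gap. Then
\begin{equation}\label{e:sinh}
2\sinh(h/2)=\pm T\tilde g^2,
\end{equation}
with the upper sign for the triangular gap. Put $\zeta=\pm(z-x_0)/r$ and $f(\zeta)=\tilde\phi(z)/M$. On a fixed disc about $0$, \eqref{e:hprime} and \eqref{e:sinh} give
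\[ f'(\zeta)=(\zeta^2-\zeta_1^2)\,b(\zeta),\qquad |\zeta_1|=D/2r, \]
where $b$ is analytic, positive on the real axis, and $|b|\asymp1$. The critical values of $f$ are opposite by lemma \ref{l:crit}. Integrating between the critical points shows that they have modulus $\asymp(D/r)^3$. In the Euclidean case it follows that $|\tilde\phi(z_0)|\lesssim\eta^3n<\pi n/2$, so $\tau$ has the type of this gap. Hence in all cases the critical values of $\tilde\phi$ have modulus $\xi$, and are those of $\frac13v^3+Zv$. Also $M\lesssim r\le\nu$, so $M\asymp m$ by lemma \ref{l:mM}.

Fix a small $\delta>0$, and let $\eta$ be small compared with $\delta$. By Rouch\'e's theorem and the maximum principle, the component of $\{|f|<\delta^3\}$ containing $0$ is simply connected, lies between two circles about $0$ of radii $\asymp\delta$, and is a threefold branched cover of the disc of radius $\delta^3$. The same holds for the cubic $\frac13v^3+ZM^{-2/3}v$, with the same branch values. If these values are distinct, the monodromy of each cover consists of two distinct transpositions in $S_3$, so the covers are isomorphic in exactly one way. By uniqueness the isomorphism commutes with conjugation. It is increasing on the real axis, since $f$ and the cubic both run from $-\delta^3$ to $\delta^3$ there. If the branch values coincide, take the real cube root of $3f$ instead. The isomorphism matches up the critical points, which are near $0$, so Koebe's distortion theorem bounds its derivative above and below on a smaller disc. Now rescale $v$ by $M^{1/3}$.
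\end{proof}

\begin{lemma}\label{l:far}
If $\tau$ is not nearly flat, then $\xi\gtrsim M$. If it is also Euclidean, there is a conformal map $z(v)$ of a disc $|v|<c\sqrt M$ into $|z-z_0|<D/4$ with
\[ z(0)=z_0,\qquad \phi(z(v))=iS-v^2,\qquad |z'(v)|\asymp r/\sqrt M. \]
\end{lemma}

\begin{proof}
Here $D\asymp r$. If $\tau$ is Minkowskian, then by \eqref{e:PQ}
\[ 2\xi=\int_{z_1}^{z_2}|h|\,|dx|\ge\int_{z_1}^{z_2}\frac{|T|\,|dx|}{\max(|P|,|Q|)}\gtrsim\frac{AD^3}{W}\asymp M. \]
If $\tau$ is Euclidean, then $|\phi''|\lesssim M/r^2$ on $|z-z_0|\le D/4$ by \eqref{e:hprime}, and $|\phi''(z_0)|=AD/|P(z_0)|\asymp M/r^2$. So $v=\sqrt{iS-\phi}$ is a coordinate of the required kind. The arc of lemma \ref{l:thimble} meets the $v$--disc in its real diameter. Hence one half of the disc lies under the arc, and there $\Im\phi$ takes the values $S\pm c'M$. By lemma \ref{l:thimble}, $\xi\ge c'M$.
\end{proof}

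\subsection{The tails}

Away from the saddles a descent path may pass close to $\Sigma$, where $g$ is unbounded, or close to the poles of $G$. We avoid both by raising it one unit. This costs only a constant factor, because $\Im h$ is bounded.

\begin{lemma}\label{l:tail}
Suppose a descent path starts at $z_*$, where $\Im z_*\ge1$ and $h(z_*)=O(1)$, and stays at distance $\gtrsim r$ from $z_1$ and $z_2$. If $r$ is large enough, then $z_*$ can be joined to the endpoint by a path in $\overline\HH$ along which
\[ \int|G|\,|dz|\lesssim(ArM)^{-1/2}e^{\Re\phi(z_*)}. \]
\end{lemma}

\begin{proof}
Let $z=z(t)$ be a point of the descent path. We first claim that
\begin{equation}\label{e:growth}
e^{|\Re h(z+i)|}\lesssim(1+t)^8.
\end{equation}
There is a point $z'$ within $t+17$ of $z$ such that $\dist(z',\Sigma)\ge1$ and $h(z')=O(1)$. If $z_*$ is that close, take $z'=z_*$. If not, the earlier part of the path runs from the boundary of this disc to its centre. At least length $t+1$ of it then lies in the disc and at distance $\ge1$ from $\Sigma$. Since $\int|h|\,|dz|\le t$, this part contains a point with $|h|\le1$. Each of the eight linear factors of $Q/P$ changes in modulus by a ratio of at most $t+19$ between $z'$ and $z+i$, which proves \eqref{e:growth}.

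We have $|g|^2=2|\sinh(h/2)|/|T|$ and $|T(z+i)|\gtrsim Ar^2\gtrsim ArM$. So \eqref{e:growth} gives
\begin{equation}\label{e:g}
|g(z+i)|^2\lesssim(1+t)^4/(ArM).
\end{equation}
If $|h(z)|\ge1$, the same bound holds for $|g(z+i)/h(z)|^2$. If $|h(z)|\le1$, then $|P|\asymp|Q|$ and $|h|\asymp|T/P|$ at $z$. In that case \eqref{e:PQ} and $|T(z)|\gtrsim A(r+|z-x_0|)^2$ give
\[ \left|\frac{g(z+i)}{h(z)}\right|^2\le\left|\frac{g(z)}{h(z)}\right|^2\asymp\frac{|P(z)|}{|T(z)|^2}\lesssim\frac W{A^2r^4}=\frac1{ArM}. \]
By \eqref{e:stirling}, $|G(z+i)|\lesssim|g(z+i)|e^{\Re\phi(z_*)-t}$, and $|dz|=dt/|h(z)|$. So the integral along the raised path $z(t)+i$ satisfies the stated bound. Join it to $z_*$ and to the endpoint by vertical unit segments. These are controlled by \eqref{e:stirling}, \eqref{e:vertical} and \eqref{e:g}.
\end{proof}

\section{Asymptotics of $6j$--symbols}

\subsection{Nearly flat tetrahedra}\label{s:airy}

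\begin{prop}\label{p:airy}
If $\tau$ is nearly flat and $M$ is large enough, then $\sj=\sigma\Amp\{\Ai(-Z)+O(E/M)\}$.
\end{prop}

\begin{proof}
Use the coordinate of lemma \ref{l:cubic}. Upper signs refer to the triangular type. Apply the reflection formula to $\Gamma(z-\alpha_4+\frac34)$, or to $\Gamma(\beta_1-z+\frac34)$ for the quadrilateral type, and then apply Stirling's formula. Since $r,n\gtrsim M$, this gives
\begin{equation}\label{e:local}
G=\mp\sigma\,\tilde g\,e^{\tilde\phi}(1+O(1/M))\qquad(|z-x_0|\le r/2).
\end{equation}
Let $B(v)=\pm\tilde g(z(v))z'(v)$. It is positive on the real axis, and $|B|\asymp M^{1/6}(Ar)^{-1/2}$. From \eqref{e:sinh} and $hz'=v^2+Z$,
\[ B^2=\pm\frac{\sinh(h/2)}{h/2}\cdot\frac{(v^2+Z)z'(v)}{T(z(v))}. \]
If $Z\ne0$, then at both saddles $B^2=\pm2v/T'(z)=|Z|^{1/2}/(12|V|)=\Amp^2$. If $Z=0$, expanding $z(v)$ to second order in this formula gives $B'(0)=0$. Also $|z'(0)|^3=|P(x_0)|/A$, so $B(0)=(A^2|P(x_0)|)^{-1/6}$, which is $\Amp$ by \eqref{e:res}. In either case, on a slightly smaller disc, the maximum principle and Cauchy's estimate give
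\begin{equation}\label{e:B}
B=\Amp+(v^2+Z)B_1,\qquad B_1=O(\Amp M^{-2/3}),\qquad B_1'=O(\Amp/M).
\end{equation}

We take a contour $\mathcal L$ in the $v$--plane which is symmetric about the real axis and oriented upwards. If $Z\le0$, its upper half leaves the saddle $\sqrt{-Z}$ in the direction $e^{5\pi i/12}$. If $Z>0$, its upper half runs from the real axis to the saddle $i\sqrt Z$ in the direction $e^{\pi i/8}$, and leaves it in the direction $e^{5\pi i/12}$. At distance $s$ from the saddle along these lines, $\Re\tilde\phi$ has dropped by $\gtrsim|Z|^{1/2}s^2+s^3$. Hence
\[ \int_{\mathcal L}|e^{\tilde\phi}|\,|dv|\lesssim E. \]
Stop the outgoing ray at a fixed small multiple of $M^{1/3}$. Since $\xi\lesssim\eta^3M$, we can now fix $\eta$ so small that at this endpoint $\Re\tilde\phi$ and $\Im\tilde\phi$ are both at most $-c'M$, while $\xi\le c'M/4$.

Let $z_*$ be the end of the image of $\mathcal L$ which lies in $\HH$. Then $\Im z_*\gtrsim r$, by Koebe's theorem. Along the descent path from $z_*$ we have $\Re\tilde\phi\le-c'M$, so that path stays at distance $\gtrsim r$ from $z_1,z_2$. For the triangular type $\Im\phi(z_*)<\pi\alpha_4$, so by \eqref{e:imphi} the path ends in $[\beta_1,\infty)$. For the quadrilateral type $\Im\phi(z_*)>\pi\beta_1$, and it ends in $(-\infty,\alpha_4]$. Thus the image of $\mathcal L$, the path of lemma \ref{l:tail} and its conjugate make up a loop for \eqref{e:contour}. This loop crosses a triangular gap downwards and a quadrilateral gap upwards. By \eqref{e:local},
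\[ \sj=\frac\sigma{2\pi i}\int_{\mathcal L}B(v)\,e^{v^3/3+Zv}(1+O(1/M))\,dv+O(\Amp e^{-c'M}). \]
Insert \eqref{e:B} and integrate the term containing $B_1$ by parts; it contributes $O(\Amp E/M)$. The constant term gives Airy's integral for $\Ai(-Z)$. The boundary terms, and the parts of that integral beyond $\mathcal L$, are $O(\Amp e^{-c'M})$, and $e^{-c'M}\lesssim E/M$.
\end{proof}

\subsection{Euclidean tetrahedra}

\begin{prop}\label{p:eucl}
If $\tau$ is Euclidean and not nearly flat, and $M$ is large enough, then
\[ \sqrt{12\pi V}\,\sj=\cos(S+\pi/4)+O(1/M). \]
\end{prop}

\begin{proof}
Use the coordinate of lemma \ref{l:far}, with $z'(0)=\sqrt2\,\mathbf t$. Take as $\mathcal C$ the real segment $|v|\le\frac12c\sqrt M$, continued at each end by the path of lemma \ref{l:tail}. That lemma applies, since $\Re\phi\le-c^2M/4$ along the descent paths from these ends. By lemma \ref{l:thimble}, $\mathcal C$ is a valid path for \eqref{e:contour}. The tails contribute $O((Ar)^{-1/2}e^{-c'M})$, and $Ar\asymp V$.

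On the segment, the error in \eqref{e:stirling} is $O(1/M)$, because $n\ge2\xi/\pi\gtrsim M$. The function $g(z(v))z'(v)$ is $O(V^{-1/2})$ on the $v$--disc, and its value at $0$ is $(12V)^{-1/2}$ by lemma \ref{l:thimble}. So it equals $(12V)^{-1/2}$, plus a linear term, plus $O(V^{-1/2}v^2/M)$. The linear term integrates to zero against $e^{-v^2}$. Therefore
\[ \sj=\Re\left(\frac{e^{i\pi/4}}{\pi}\,\frac{e^{iS}\sqrt\pi}{\sqrt{12V}}\right)+O(V^{-1/2}/M).\qedhere \]
\end{proof}

\subsection{A polynomial with real zeros}

Now suppose $\tau$ is not Euclidean. Let $s$ be the distance into its gap from the end $z_e$ adjacent to $J_+$; thus $z=\alpha_4-s$ or $z=\beta_1+s$. In this variable $P$ and $Q$ are, up to sign and order, the following quartics, which are positive on $(0,\nu)$:
\begin{align*}
p(s)&=s\prod_{i<4}(\nu_i-s),& q(s)&=(\alpha_4-s)\prod_j(n_j+s)&&\text{(triangular)},\\
p(s)&=s(\beta_1+s)\prod_{j>1}(\nu_j-s),& q(s)&=\prod_i(n_i+s)&&\text{(quadrilateral)}.
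\end{align*}
In the first line $\nu_i=\alpha_4-\alpha_i$ and $n_j=\beta_j-\alpha_4$. In the second $\nu_j=\beta_j-\beta_1$ and $n_i=\beta_1-\alpha_i$. From $\sum\alpha_i=\sum\beta_j$ we get $3\alpha_3\ge2\alpha_4+3n$ and $2\beta_2\le3\beta_1-2$. Hence, in the two cases respectively,
\begin{equation}\label{e:room}
\nu\le\alpha_4/3-n,\qquad\qquad \nu\le\beta_1/2-1.
\end{equation}

The function $\psi(s)=sq(s)/p(s)$ has non-negative Taylor coefficients and a pole at its radius of convergence $\nu$. This is because $(\alpha_4-s)/(\nu_1-s)$ has non-negative coefficients in the first case, and $1/((\beta_1+s)(\nu-s))$ does in the second. So $U=\log(q/p)=\pm h$ is a convex function of $\log s$ on $(0,\nu)$, tending to $+\infty$ at both ends. Let its minimum be $u_c\le0$, attained at $s_c$. For $u>u_c$ the equation $U=u$ has two solutions $s(u)<\hat s(u)$, which tend to $0$ and $\nu$ as $u\to\infty$. The values at $u=0$ correspond to $z_1,z_2$.

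Let $c_k$ be $R(\alpha_4+\frac14+k)$ or $R(\beta_1-\frac14-k)$, according to the type, rescaled so that $c_0=1$. Put
\[ Y(u)=\sum_{k=0}^{n-1/2}(-1)^kc_ke^{-ku}. \]
Then $\sj$ is a positive multiple of $\sigma Y(0)$. For Minkowskian $\tau$, the definition \eqref{e:K} makes this explicit:
\begin{equation}\label{e:endterm}
\sj=\sigma K\,(2\pi p'(0))^{-1/2}\,e^{\Re\phi(z_e)}\,Y(0).
\end{equation}
Since $c_{k+1}/c_k=-q(-k-\frac12)/p(-k-1)$, we have, with $\partial=d/du$,
\begin{equation}\label{e:ode}
p(\partial)Y=e^{-u}q(\partial-\tfrac12)Y.
\end{equation}

We use a theorem of Laguerre \cite[Part V]{PS}: if $\sum_{k\le d}a_kt^k$ has only real zeros, and $\lambda$ is a real polynomial whose zeros are all real and outside $[0,d]$, then $\sum\lambda(k)a_kt^k$ has only real zeros. By taking limits, $\lambda$ may vanish at $d$, or contain reciprocal gamma functions with zeros outside $[0,d]$. Now $c_k$ is $\binom{n-1/2}{k}$ times such a function of $k$. So $Y$, as a polynomial in $t=e^{-u}$, has only positive zeros $t_k$. Hence
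\[ w=Y'/Y=\sum X_k,\qquad X_k=\frac t{t_k-t},\qquad X_k'=-X_k(1+X_k). \]
The next proof follows logarithmic derivatives through the factors of \eqref{e:ode}, in the spirit of the barrier arguments of Marcus, Spielman and Srivastava \cite{MSS}.

\begin{lemma}\label{l:zerofree}
For $u>u_c$ we have $Y>0$ and $0\le w\le s(u)$. In particular $t_k>e^{-u_c}$ for all $k$, and $Y(0)>0$.
\end{lemma}

\begin{proof}
We may assume $n>\frac12$, as otherwise $Y=1$. Consider polynomials $f$ in $t$ of degree at most $n-\frac12$, with positive constant term and only positive zeros. By Laguerre's theorem this class is preserved by $x-\partial$ for $x>0$, and by $x+\partial$ for $x\ge n-\frac12$. For $t$ below the first zero of $f$, the function $w_f=f'/f$ satisfies $w_f\ge0$ and $w_f'\le0$, and it tends to $+\infty$ at that zero. Since $(x\mp\partial)f=(x\mp w_f)f$, the operator $x-\partial$ moves the first zero down and increases $w_f$, while $x+\partial$ moves it up and decreases $w_f$.

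Write $p(\partial)Y=\partial\hat Y$, where $\hat Y$ is obtained from $Y$ by applying the three factors of $p(\partial)$ other than $\partial$. Put $\omega=w_{\hat Y}$, and work below the first zero of $\hat Y$. We claim that there $Y>0$ and $w\le\omega$, and that
\begin{equation}\label{e:barrier}
\omega\le e^{-u}\psi(\omega)\qquad\text{whenever }\omega<\nu.
\end{equation}

For the triangular type the three factors all increase the logarithmic derivative. So $w\le\omega$ and $\hat Y\ge(\nu_1-w)(\nu_2-\omega)(\nu_3-\omega)Y$. The logarithmic derivative of $(\alpha_4+\frac12-\partial)Y$ is at most that of $(\nu_1-\partial)Y$, and so at most $\omega$. Applying the factors $n_j-\frac12+\partial$ to it gives
\[ q(\partial-\tfrac12)Y\le(\alpha_4+\tfrac12-w)\prod(n_j-\tfrac12+\omega)\,Y. \]
The ratio $(\alpha_4+\frac12-w)/(\nu_1-w)$ increases with $w$. Also $(\alpha_4+\frac12-\omega)(n-\frac12+\omega)\le(\alpha_4-\omega)(n+\omega)$, by \eqref{e:room}. With \eqref{e:ode} this gives \eqref{e:barrier}.

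For the quadrilateral type, $(\nu-\partial)(\beta_1+\partial)Y$ is $Y$ times
\[ (\nu-w)(\beta_1+w)-w'=\nu\beta_1-(\beta_1-\nu-1)w-\sum_{k\ne l}X_kX_l. \]
By \eqref{e:room} this increases with $u$, and tends to $-\infty$ at the first zero of $Y$. So this pair of factors also moves the first zero down and increases the logarithmic derivative. Hence $w\le\omega$ and $\hat Y\ge(\nu_3-\omega)(\nu-w)(\beta_1+w)Y$, while $q(\partial-\frac12)Y\le q(w)Y$. As $q(w)/((\nu-w)(\beta_1+w))$ increases with $w$, we again get \eqref{e:barrier}.

Inequality \eqref{e:barrier} says that $\omega$ is not in the interval $(s(u),\hat s(u))$. Since $\omega\to0$ as $u\to\infty$, continuity gives $\omega\le s(u)$ for as long as $u>u_c$ and $\hat Y$ has not vanished. So $\omega$ stays bounded, and $\hat Y$ has no zero with $u>u_c$. Thus $w\le s(u)<s_c$ on that range, and $Y$ cannot vanish at $u_c$ either.
\end{proof}

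\subsection{Minkowskian tetrahedra}

\begin{prop}\label{p:mink}
If $\tau$ is Minkowskian and $\xi$ is large enough, then
\[ \sj=\sigma K(48\pi|V|)^{-1/2}e^{-\xi}(1+O(1/\xi)). \]
\end{prop}

\begin{proof}
For $u\ge0$ write $s=s(u)$ and $\hat s=\hat s(u)$. In this proof $D$ denotes $\hat s-s$, which at $u=0$ is our earlier $D$. Put
\begin{gather*}
T_u=p-e^{-u}q,\qquad N=T_u'(s)>0,\qquad \xi(u)=\tfrac12\int_s^{\hat s}(u-U(x))\,dx,\\
\bar s=\tfrac12(s+\hat s),\qquad \delta=u-U(\bar s),\qquad \chi=\frac1{e^\delta-1},\qquad\kappa=1+\chi.
\end{gather*}
Thus $\xi(0)=\xi$ and $\xi'(u)=D/2$.

\emph{Step 1: the sizes of the coefficients.} The function $u-U$ is concave in $\log x$ and vanishes at $s$ and $\hat s$. So it is at most $2\delta$ on $[\bar s,\hat s]$, and at most $\delta\log(\hat s/x)/\log(\hat s/\bar s)$ on $[s,\bar s]$. We have $\log(\hat s/\bar s)\ge D/2\hat s$ and $\int_s^{\hat s}\log(\hat s/x)\,dx\le D^2/\hat s$. Hence $\xi(u)\le\frac32\delta D$, and
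\begin{equation}\label{e:chi}
\chi\le\delta^{-1}\lesssim D/\xi(u),\qquad \chi\kappa\le\delta^{-2}\lesssim D^2/\xi(u)^2.
\end{equation}
Next, $D\ge\frac12$. Otherwise, as $\nu\ge1$, one half of $[s,\hat s]$ would be at distance $\ge D/2$ from $0$ and $\nu$. There $|U'|\le16/D$, giving $\delta\le8$ and $\xi(u)\le6$. In particular $\kappa\lesssim D$.

On a circle $|x|=\varrho$ with $s<\varrho<\hat s$ we have $|e^{-u}\psi(x)|\le e^{-u}\psi(\varrho)<\varrho$. By Rouch\'e's theorem, $s$ is the only zero of $T_u$ of modulus less than $\hat s$. So the other zeros are at distance $\ge D$ from $s$. Also $e^{-u}q(\bar s)=\chi T_u(\bar s)$, and the zeros of $q$ are at distance $\ge D/2$ from $\bar s$. Factorising both polynomials, we find for $|x-s|\lesssim D$ and $k\ge0$ that
\begin{equation}\label{e:coeff}
T_u^{(k)}(x)\lesssim ND^{1-k},\qquad e^{-u}q^{(k)}(x)\lesssim\chi ND^{1-k},
\end{equation}
and that $|T_u(x)|\asymp N|x-s|$ for $|x-s|\le D/2$. Put $\tilde T(x)=p(x)-e^{-u}q(x-\frac12)$. Then
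\begin{equation}\label{e:shift}
\tilde T^{(k)}(x)-T_u^{(k)}(x)\lesssim\chi ND^{-k}\qquad(|x-s|\lesssim D).
\end{equation}

\emph{Step 2: a first estimate for $w$.} Dividing \eqref{e:ode} by $Y$ gives
\begin{equation}\label{e:riccati}
\tilde T(w)+\tfrac12\tilde T''(w)w'+\tfrac16\tilde T'''(w)w''+\tfrac1{24}\tilde T''''(w)(w'''+3w'^2)=0.
\end{equation}
Here primes on $\tilde T$ refer to $x$, and primes on $w$ and $s$ refer to $u$. Suppose for the moment that $s-w\le D/2$. Let $t_c=e^{-u_c}$. By lemma \ref{l:zerofree},
\[ X_k\le\frac t{t_c-t}=\frac1{e^{u-u_c}-1}\le\chi. \]
Moreover $w$ is convex in $t$, and at most $s_c$ for $t<t_c$. Therefore $|w'|=t\,dw/dt\le\chi(s_c-w)\le2\chi D$. From $X_k'=-X_k(1+X_k)$ we get
\begin{equation}\label{e:derivs}
w^{(k)}\lesssim\chi\kappa^{k-1}D\qquad(1\le k\le4).
\end{equation}
So the second term of \eqref{e:riccati} is $O(\chi N)$, and the later terms are $O(\chi\kappa N/D)$. Hence $T_u(w)=O(\chi N)$, and
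\begin{equation}\label{e:first}
s-w\lesssim\chi\lesssim D/\xi.
\end{equation}
For large $\xi$ this is less than $D/4$. Our supposition holds as $u\to\infty$, so by continuity it holds for all $u\ge0$, and so do \eqref{e:derivs} and \eqref{e:first}.

\emph{Step 3: the next order.} Differentiate \eqref{e:riccati} with respect to $u$. By \eqref{e:coeff}--\eqref{e:derivs}, the derivative of every term but the first is $O(\chi\kappa N)$. The derivative of the first is
\[ \tilde T'(w)w'+e^{-u}q(w-\tfrac12)=Nw'+e^{-u}q(s)+O(\chi\kappa N). \]
Since $Ns'=-e^{-u}q(s)$, this shows that $w'=s'+O(\chi\kappa)$. Now return to \eqref{e:riccati} and expand about $s$:
\[ N(w-s)+\tfrac12e^{-u}q'(s)+\tfrac12T_u''(s)s'=O(\chi\kappa N/D). \]
The second and third terms add up to $\frac12\,dN/du$. By \eqref{e:chi},
\[ w=s-\frac12\frac{d}{du}\log N+O\!\left(\frac{\xi'(u)}{\xi(u)^2}\right). \]
Integrate from $0$ to $\infty$. We have $Y(\infty)=1$, $N(\infty)=p'(0)$ and $N(0)=24|V|$. By lemma \ref{l:crit},
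\[ \int_0^\infty s\,du=\int_0^{s(0)}U(x)\,dx=\Re\phi(z_e)+\xi. \]
Therefore
\[ Y(0)=\left(\frac{p'(0)}{24|V|}\right)^{1/2}e^{-\Re\phi(z_e)-\xi+O(1/\xi)}, \]
and \eqref{e:endterm} finishes the proof.
\end{proof}

\subsection{Proof of theorem \ref{t:main}}

We use the standard expansions \cite{Ol}, for $|Z|\gtrsim1$:
\begin{equation}\label{e:airy}
\sqrt\pi\,|Z|^{1/4}\Ai(-Z)=
\begin{cases}
\cos(\xi-\frac\pi4)+\frac5{72\xi}\sin(\xi-\frac\pi4)+O(\xi^{-2})&(Z>0),\\[.5ex]
\frac12e^{-\xi}(1+O(1/\xi))&(Z<0).
\end{cases}
\end{equation}
In the Euclidean case $\cos(S+\pi/4)=\sigma\cos(\xi-\pi/4)$, for either type.

If $\tau$ is nearly flat, then $\xi\lesssim M\asymp m$ by lemma \ref{l:cubic}, and $K=1+O(1/M)$. So for large $M$, proposition \ref{p:airy} gives \eqref{e:main}. If $\tau$ is not nearly flat, then $m\lesssim M\lesssim\xi$ by lemmas \ref{l:mM} and \ref{l:far}, and $\xi\asymp M$ in the Euclidean case. So for large $\xi$, propositions \ref{p:eucl} and \ref{p:mink} together with \eqref{e:airy} give \eqref{e:main}.

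In all remaining cases $M$, $m$ and $\xi$ are bounded, and we need only show that $\sj\lesssim\Amp$. Lemmas \ref{l:cubic} and \ref{l:far} give $\xi\gtrsim M(D/r)^3$, and hence $\Amp\gtrsim M^{1/6}(Ar)^{-1/2}$; for flat $\tau$ this follows from \eqref{e:res}. It is therefore enough to prove that
\[ \sj\lesssim(\varepsilon/A)^{1/2}=M^{1/2}(Ar)^{-1/2}. \]
The orthogonality relation for $6j$--symbols gives $(a+1)(d+1)\sj^2\le1$, and likewise for the other two pairs of opposite edges. So $A\sj^2\le\frac32$, which suffices if $\varepsilon>\varepsilon_0$. If $\varepsilon\le\varepsilon_0$, use the path of lemma \ref{l:small} in \eqref{e:contour}. On it $|g|\asymp W^{-1/2}$ and $\Re\phi\le\xi+O(M)$. By \eqref{e:stirling} and \eqref{e:vertical}, $\sj\lesssim rW^{-1/2}=(\varepsilon/A)^{1/2}$. This proves the theorem. \qed

\begin{proof}[Proof of corollary \ref{c:main}]
By \eqref{e:res} and \eqref{e:PQ},
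\[ \Lambda=\frac{AD^3}{54\,|P(z_1)P(z_2)|^{1/2}}\gtrsim M(D/r)^3. \]
If $\tau$ is Euclidean or nearly flat, then $|P(z_1)|\asymp|P(z_2)|\asymp W$, and so $\Lambda\asymp M(D/r)^3\asymp\xi$. In the remaining case $\Lambda\gtrsim M\gtrsim m\ge\frac12$. Thus always $\min(1,\xi)\lesssim\Lambda$. For $V\ne0$ the theorem gives
\[ \sj\lesssim\Amp E\lesssim|V|^{-1/2}\min(1,\xi)^{1/6}, \]
which proves (3); for $V=0$, part (3) is immediate from the theorem. The estimates in (1) and (2) follow from \eqref{e:airy} when $\xi\ge1$, and from (3) when $\xi<1$. The assertion about the sign is lemma \ref{l:zerofree}.
\end{proof}

\section{Further remarks}

\subsection{Comparison with Roberts's formula}

Multiply a fixed labelling by $k$, and suppose that the tetrahedron with sides $a,\dots,f$ is Euclidean, with volume $V_0$ and exterior angles $\theta_a^0$. Then $\Lambda\asymp k$ and $V=(k/2)^3V_0(1+O(1/k))$, with constants now depending on the labelling. Schl\"afli's identity $\sum\ell_a\,d\theta_a=0$ gives $S=\sum(ka+1)\theta^0_a/2+O(1/k)$. So corollary \ref{c:main} contains Roberts's formula, with remainder $O(k^{-5/2})$. It includes the overall sign, for which \cite{Rob} appeals to numerical evidence.

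\subsection{Sharpness of the error terms}\label{s:sharp}

Let $\tau$ have a quadrilateral with sides $3k,4k,3k,4k$ and diagonals $5k-\frac12$ and $5k-\frac12-j$, where $k$ is large and $0\le j\le\sqrt k$ is an integer. This is an admissible Euclidean tetrahedron, close to a flat rectangle. It has quadrilateral type, $m\asymp k$ and $V^2\asymp(j+1)k^5$. So $\xi\asymp\Lambda\asymp(j+1)^{3/2}k^{-1/2}$. By Schl\"afli's identity, increasing $j$ by one changes $\xi$ by at most the exterior angle at a diagonal, which is $o(1)$. Hence as $k\to\infty$ we can make $\xi$ tend to any prescribed positive limit. By \eqref{e:main} and \eqref{e:airy}, the limit of
\[ \sigma\left(\sqrt{12\pi V}\,\sj-\cos(S+\pi/4)\right) \]
is then $\frac5{72\xi}\sin(\xi-\frac\pi4)+O(\xi^{-2})$. So the order $1/\Lambda$ in corollary \ref{c:main}(1) is optimal, and the cosine formula fails along sequences in which every label tends to infinity. Letting $\xi\to0$ shows that the second bound in (3) is also attained, up to the constant.

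For \eqref{e:main} itself, fix a large odd integer $l$. Take an edge of length $l+\frac12$ which is the base of two isosceles faces with legs $L_1$ and $L_2$, and let the opposite edge have length $L_3$. Let the $L_i$ tend to infinity admissibly, in the proportions of a right triangle with hypotenuse $L_3$. By Racah's limit formula \cite[section 9.9]{VMK}, $2\sqrt{L_1L_2}\,|\sj|$ tends to the value at $0$ of the Legendre polynomial of degree $l$, which is zero. So $\sqrt V\,\sj\to0$. Here $n=l+\frac12$, and expanding the dihedral angles to first order gives $S-\pi\alpha_4\to\pi n/2$. Thus $\xi-\pi/4\to\pi l/2$. By \eqref{e:airy}, the error term in \eqref{e:main} has size $\asymp E/\xi$ in the limit, and $m\le n\lesssim\xi$.

\subsection{Further questions}

1.\quad We have not computed the constants. Is $12\pi V\sj^2<1$ for every Euclidean labelling? Corollary \ref{c:main} gives this only with a larger constant, or with $1+O(1/\Lambda)$ on the right. It would be an analogue of Bernstein's inequality for Legendre polynomials; see \cite{BL} for recent uniform bounds on Jacobi polynomials.

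2.\quad When $m+\xi$ stays bounded, theorem \ref{t:main} gives only an upper bound, and other special functions appear, such as the Legendre polynomials above. Does the approximation of Littlejohn and Yu \cite{LY} hold uniformly in this range, as the smallest label tends to infinity?

3.\quad Is there a similar estimate for quantum $6j$--symbols, uniform in the labels and the level, refining the formulae of \cite{TW}?

\begin{thebibliography}{99}

\bibitem{BL} Q-F Bai, Y-T Li, \emph{The Erd\'elyi--Magnus--Nevai and Krasikov conjectures for Jacobi polynomials}, arXiv:2608.30304

\bibitem{Ch} L Charles, \emph{On the quantization of polygon spaces}, Asian J. Math. 14 (2010); arXiv:0806.1585

\bibitem{CFU} C Chester, B Friedman, F Ursell, \emph{An extension of the method of steepest descents}, Proc. Cambridge Philos. Soc. 53 (1957) 599--611

\bibitem{CM} F Costantino, J March\'e, \emph{Generating series and asymptotics of classical spin networks}, J. Eur. Math. Soc. 17 (2015)

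\bibitem{FL} L Freidel, D Louapre, \emph{Asymptotics of $6j$ and $10j$ symbols}, Classical Quantum Gravity 20 (2003)

\bibitem{GV} S Garoufalidis, R van der Veen, \emph{Asymptotics of classical spin networks}, with an appendix by D Zagier, Geom. Topol. 17 (2013) 1--37

\bibitem{Gu} R Gurau, \emph{The Ponzano--Regge asymptotic of the $6j$ symbol: an elementary proof}, Ann. Henri Poincar\'e 9 (2008); arXiv:0808.3533

\bibitem{LY} R\,G Littlejohn, L Yu, \emph{Uniform semiclassical approximation for the Wigner $6j$ symbol in terms of rotation matrices}, J. Phys. Chem. A 113 (2009); arXiv:0905.4240

\bibitem{MSS} A\,W Marcus, D\,A Spielman, N Srivastava, \emph{Finite free convolutions of polynomials}, Probab. Theory Related Fields 182 (2022)

\bibitem{Ol} F\,W\,J Olver, \emph{Asymptotics and special functions}, Academic Press (1974)

\bibitem{PS} G P\'olya, G Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer (1976)

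\bibitem{PR} G Ponzano, T Regge, \emph{Semiclassical limit of Racah coefficients}, in: Spectroscopic and group theoretical methods in physics, North-Holland (1968) 1--58

\bibitem{Rob} J Roberts, \emph{Classical $6j$--symbols and the tetrahedron}, Geom. Topol. 3 (1999) 21--66

\bibitem{SG} K Schulten, R\,G Gordon, \emph{Semiclassical approximations to $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta}, J. Math. Phys. 16 (1975) 1971--1988

\bibitem{TW} Y\,U Taylor, C\,T Woodward, \emph{$6j$ symbols for $U_q(\mathfrak{sl}_2)$ and non-Euclidean tetrahedra}, Selecta Math. 11 (2005); arXiv:math/0305113

\bibitem{VMK} D\,A Varshalovich, A\,N Moskalev, V\,K Khersonskii, \emph{Quantum theory of angular momentum}, World Scientific (1988)

\bibitem{Wo} R Wong, \emph{Asymptotics of orthogonal polynomials}, Int. J. Numer. Anal. Model. 15 (2018) 193--212

\end{thebibliography}

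\end{document}
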